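\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lr}{\underline{r}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Asm}[Thm]{Assumption}

\title{Multiple Deficit Equilibria in Continuous Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of H\"ofer's theorem on stationary equilibria with primary deficits in continuous-time Huggett and Aiyagari economies. For every $d\ge2$ and every CRRA coefficient, it yields a Huggett economy with $d$ income states and at least $2d-2$ equilibria. The original theorem gives $d$ equilibria for even $d$. The main tool is a comparison of stationary welfare with autarky, which bounds aggregate savings from both sides.
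\end{abstract}

\section{Introduction}

We consider an economy in which households insure themselves against income risk by holding government debt. If they are willing to do so at a negative real interest rate $r$, the government earns the revenue $|r|A(r)$ on their savings $A(r)$ and can finance a permanent deficit. Each interest rate that raises the required revenue gives a stationary equilibrium with its own price level. Kaplan, Nikolakoudis, and Violante \cite{KNV} find two such equilibria. H\"ofer \cite[Theorem 1.13]{H} proves that there can be arbitrarily many.

The proof in \cite{H} rests on constrained viscosity solutions, the ergodic theory of Markov chains, and the perturbation of a reducible economy. We prove a stronger statement by elementary means. There are three ingredients.
\begin{itemize}
\item The value function is the least \emph{concave} supersolution of the Bellman equation. Cutting it with straight lines shows that it is a classical solution, see Theorem \ref{thm:hh}.
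\item Deficits force $r<0$, and then the optimal wealth dynamics contract. This gives a unique stationary distribution and the continuity of $A$, see Theorem \ref{thm:G}\,(i).
\item Comparing average utility with its value in autarky bounds $A(r)$ above and below in terms of the income states in which a household without wealth saves, see Theorem \ref{thm:G}\,(ii). For a star-shaped income chain, these bounds produce one peak of $|r|A(r)$ for each of the $d-1$ outer states.
\end{itemize}

\noindent
{\bf Notation.} We write $\R_+=[0,\infty)$. Subscripts $a$ denote derivatives in wealth, one-sided at $a=0$. Monotonicity is meant in the weak sense unless we say ``strictly''.

\subsection{Huggett and Aiyagari models}

The models are those of \cite{H}, with linear taxes and no borrowing. Income $(z_t)$ is a Markov chain, relative to a given filtration, on $\cZ=\{z_1,\dots,z_d\}$, where $0<z_1<\dots<z_d$ and $d\ge2$. Its rates are $\lambda(z,y)\ge0$ and its generator is
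$$
\sL\varphi(z)=\sum_{y\ne z}\lambda(z,y)[\varphi(y)-\varphi(z)].
$$
On functions on $\sX:=\R_+\times\cZ$, it acts in the second variable. Given an interest rate $r$ and an after-tax wage $\theta>0$, a household maximizes
\begin{equation}\label{eq:problem}
J:=\E\int_0^\infty e^{-\rho t}u(c_t)\,\dd t\qquad\text{subject to}\qquad \dot a_t=ra_t+\theta z_t-c_t,\quad a_t\ge0,
\end{equation}
over positive, progressively measurable, locally integrable processes $(c_t)$. An \emph{optimal feedback control} is a continuous function $c:\sX\to(0,\infty)$ such that, from every initial state, the state equation with $c_t=c(a_t,z_t)$ has a unique solution, this solution is non-negative, and $(c_t)$ maximizes $J$.

\medskip
{\bf (Huggett).} Fix a tax rate $\tau<1$ and set $w=1$. A \emph{stationary Huggett equilibrium} consists of real debt $B\ge0$, an interest rate $r$, a function $c$, and a probability measure $G$ on $\sX$ such that:
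\begin{enumerate}[(1)]
\item $c$ is an optimal feedback control for $r$ and $\theta=w(1-\tau)$;
\item $G$ is invariant for the resulting process $(a_t,z_t)$;
\item the government's budget balances, $rB=w\tau\int z\,\dd G$;
\item markets clear, $\int a\,\dd G=B$ and $\int c\,\dd G=1$.
\end{enumerate}

{\bf (Aiyagari).} Fix also $\alpha\in(0,1)$ and $\delta>0$. A \emph{stationary Aiyagari equilibrium} has in addition a capital stock $K>0$ and a wage $w$, with $r=\alpha K^{\alpha-1}-\delta$ and $w=(1-\alpha)K^\alpha$. Conditions (1)--(3) are unchanged, and (4) becomes $\int a\,\dd G=K+B$ and $\int c\,\dd G+\delta K=K^\alpha$.

\medskip
A \emph{deficit} means $\tau<0$. The initial price level is the given nominal debt divided by $B$, so different values of $B$ give different price levels.

\subsection{Assumptions}

Throughout, $\rho>0$ and utility is CRRA with an arbitrary coefficient $\gamma>0$. That is, $u(c)=c^{1-\gamma}/(1-\gamma)$, or $u(c)=\log c$ if $\gamma=1$.

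\begin{Asm}\label{asm}
The income chain is irreducible, and its invariant law $\pi$ has mean one.
\end{Asm}

\noindent
We impose this whenever we discuss equilibria. Section \ref{sec:hh} uses neither part of it, and Section \ref{sec:G} uses only irreducibility.

\subsection{Results on the household problem}

In this subsection and the next, $r<0$ and $\theta=1$. Other values of $\theta$ will follow by scaling. Let
$$
H(p):=\sup_{c>0}\,(u(c)-pc),\qquad p\ge0.
$$
The function $H:\R_+\to(-\infty,\infty]$ is continuous, finite on $(0,\infty)$, and strictly convex where finite. For $y>0$, the function $p\mapsto H(p)+yp$ has the unique minimizer $u'(y)$ and the minimum $u(y)$.

\begin{Thm}\label{thm:hh}
Let $r<0$, and let the rates $\lambda\ge0$ be arbitrary.
\begin{enumerate}[(i)]
\item (Optimal control.) The value function $v$ of \eqref{eq:problem} is concave and $C^1$ in $a\in\R_+$, with $v_a>0$, and
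\begin{equation}\label{eq:HJB}
\rho v=H(v_a)+(ra+z)v_a+\sL v\quad\text{on }\sX,\qquad v_a(0,z)\ge u'(z).
\end{equation}
The function $c:=v_a^{-1/\gamma}$ is an optimal feedback control. From a given initial state, all optimal controls generate the same wealth process.
\item (Uniform bounds.) There is $M>0$, depending only on $(\rho,\gamma,\cZ)$, such that $s(a,z):=ra+z-c(a,z)$ is negative for $a\ge M$. For each $r_0<0$ there is $\kappa>0$, depending only on $(\rho,\gamma,\cZ,r_0)$, such that $v_a\ge\kappa$ on $[0,M]\times\cZ$ whenever $r\in[r_0,0)$.
\item (Continuity.) The function $v$ depends continuously on $(r,\lambda)$, locally uniformly on $\sX$. So does $s$, locally uniformly on $(0,\infty)\times\cZ$.
\end{enumerate}
\end{Thm}

\noindent
We define the set of \emph{saving states} and the \emph{gain from saving} by
\begin{equation}\label{eq:g}
S:=\{z\in\cZ:c(0,z)<z\},\qquad g(z):=\rho v(0,z)-\sL v(0,z)-u(z).
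\end{equation}
By \eqref{eq:HJB}, $g(z)=H(p)+zp-u(z)$ with $p=v_a(0,z)\ge u'(z)$. Hence $g>0$ on $S$ and $g=0$ off $S$.

\subsection{Results on the stationary distribution}

Define the thresholds
\begin{equation}\label{eq:b}
b(z):=\rho-\frac{\sL u'(z)}{u'(z)}=\rho-\sum_{y\ne z}\lambda(z,y)\big[(z/y)^\gamma-1\big],\qquad \lr:=\min_{z\in\cZ}b(z).
\end{equation}
The number $\lr$ is the lower interest rate bound of \cite{H}. For an irreducible chain, $\lr\le b(z_d)<\rho$.

\begin{Thm}\label{thm:G}
Let the income chain be irreducible, with invariant law $\pi$.
\begin{enumerate}[(i)]
\item (Existence and continuity.) For $r<0$, the optimal state process has a unique invariant law $G^r$. It is supported on $[0,M]\times\cZ$, and $A(r):=\int a\,\dd G^r$ is continuous on $(-\infty,0)$.
\item (Two-sided bound.) For each $r_0<0$ there is a constant $C$, depending only on $(\rho,\gamma,\cZ,r_0)$, such that
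\begin{equation}\label{eq:two-sided}
\frac{\sum_z\pi(z)g(z)}{(\rho-\lr)\,u'(z_1)}\ \le\ A(r)\ \le\ C\,\pi(S),\qquad r\in[r_0,0).
\end{equation}
\end{enumerate}
\end{Thm}

\subsection{Results on stationary equilibria}

\begin{Thm}[Deficits]\label{thm:main}
Let $\gamma>0$.
\begin{enumerate}[(i)]
\item Under Assumption \ref{asm}, an equilibrium with $\tau<0$ can exist in either model only if $\lr<0$. If $\lr<0$, there are at least two Huggett equilibria for all $\tau<0$ near zero, and at least two Aiyagari equilibria for all $\tau<0$ and $\alpha$ near zero.
\item For every integer $d\ge2$, there are a $d$-state income chain satisfying Assumption \ref{asm} and a deficit $\tau<0$ with at least $2d-2$ Huggett equilibria, all with different price levels. The chain and the deficit can be chosen so that $|\tau|$ is arbitrarily small.
\item Under Assumption \ref{asm}, neither model has an equilibrium if $\tau<1-1/z_1$.
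\end{enumerate}
\end{Thm}

\noindent
Since $2d-2\ge d$, this contains all three parts of \cite[Theorem 1.13]{H}. There, (ii) gives $d$ equilibria for even $d$, while (i) and (iii) are stated for $\gamma\le1$.

\subsection{Discussion and related literature}

The closest work is \cite{H}, which builds on Achdou, Han, Lasry, Lions, and Moll \cite{AHLLM}. From \cite{H} we take the idea of letting successively larger groups of households begin to save at interest rates successively closer to zero. We also follow it in reducing equilibrium to a scalar equation, and in the outline of parts (i) and (iii). The exclusion of kinks by strict convexity of $H$ and the difference quotient in Lemma \ref{lem:boundary} appear there as well.

In \cite{H}, the groups are $d/2$ separate two-state economies. These are joined by small transition rates, and the invariant measures are shown to converge as the rates vanish. The estimate \eqref{eq:two-sided}, which we have not seen elsewhere, applies directly to one irreducible chain. No limit of invariant measures is needed, and the groups can share their low income state, which gives the better count. We also do without the dynamic programming principle, the viscosity comparison theorem, the interior Euler equation, and the hitting-time and minorization arguments for ergodicity. Those tools serve in \cite{H} for further results, including those on $r\ge0$, which we do not address.

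Section \ref{ssec:perron} is a concave version of Perron's method, see Ishii \cite{I}. For state constraints see Soner \cite{S} and Capuzzo-Dolcetta and Lions \cite{CL}. Its treatment of affine pieces is the convexity argument of Alvarez, Lasry, and Lions \cite{ALL}, which Achdou and Tang \cite{AT} apply to heterogeneous-agent models. Coupling contracting flows through a common switching path is standard, see Bena\"im, Le Borgne, Malrieu, and Zitt \cite{BLMZ}.

In discrete time, Walsh \cite{W} obtains three Aiyagari steady states by combining upper and lower bounds on savings at negative returns with the intermediate value theorem. His bounds come from the Euler inequality and the Coleman operator. Earlier examples of multiplicity are due to Toda \cite{T}, for CARA utility, and, numerically, to A\c{c}\i kg\"oz \cite{A}.

\subsection{Structure}

Sections \ref{sec:hh}, \ref{sec:G}, and \ref{sec:eq} prove Theorems \ref{thm:hh}, \ref{thm:G}, and \ref{thm:main}. Besides Peano's existence theorem and Dynkin's formula, we use two textbook facts. First, if differentiable concave functions on an open interval converge pointwise to a differentiable function, then their derivatives converge locally uniformly \cite[Theorem 25.7]{R}. Second, a right-continuous Markov process on a compact metric space has an invariant law if its transition operators preserve continuity (Krylov--Bogolyubov).

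\section{Household problem}\label{sec:hh}

In this section $r<0$, $\theta=1$, and the rates are arbitrary.

\subsection{The least concave supersolution}\label{ssec:perron}

For $\psi:\sX\to\R$ and $p\ge0$, set
$$
F_\psi(a,z,p):=\rho\psi(a,z)-\sL\psi(a,z)-H(p)-(ra+z)p.
$$
This expression is strictly concave in $p$ where finite. It does not decrease if $\psi(a,y)$ is lowered for some $y\ne z$. Let $\cV$ be the set of functions $\psi$ that are continuous, increasing and concave in $a\in\R_+$ and whose right derivatives satisfy
$$
F_\psi(a,z,\psi_a(a+,z))\ge0,\qquad a>0,\ z\in\cZ.
$$
We \emph{define} $v$ as the pointwise infimum of $\cV$, and identify it with the value function in Section \ref{ssec:verification}.

\begin{Lem}\label{lem:perron}
The function $v$ is increasing, concave and $C^1$ in $a\in\R_+$, with $v_a(0,z)\ge u'(z)$ and
\begin{equation}\label{eq:bounds}
u(z_1)/\rho\ \le\ v(a,z)\ \le\ \overline v(a):=u(z_d+\rho a)/\rho.
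\end{equation}
Moreover, $F_v(a,z,v_a(a,z))\ge0$ on $\sX$, with equality wherever $v_a>0$.
\end{Lem}

\begin{proof}
\emph{Step 1. Bounds.} For $p=\overline v'(a)$ we have $F_{\overline v}(a,z,p)=p\,[z_d-z+(\rho-r)a]\ge0$, so $\overline v\in\cV$. Every $\psi\in\cV$ satisfies $\rho\psi-\sL\psi\ge u(ra+z)$ for small $a>0$. Choose $z$ minimizing $\psi(0,\cdot)$ and let $a\downarrow0$. This gives $\rho\min\psi\ge u(z_1)$, and \eqref{eq:bounds} follows. As an infimum, $v$ is concave, increasing and upper semicontinuous in $a$. It is therefore continuous on $\R_+$.

\emph{Step 2. For $a>0$, we have $F_v(a,z,p)\ge0$ at both one-sided derivatives $p$ of $v(\cdot,z)$ at $a$.} By taking one-sided limits, we may assume that $v(\cdot,z)$ is differentiable at $a$. Choose $\psi_n\in\cV$ with $\psi_n(a,z)\to v(a,z)$, and let $p_n$ be their right derivatives there. Then $v(x,z)\le\psi_n(a,z)+p_n(x-a)$ for all $x\ge0$, which forces $p_n\to v_a(a,z)$. In the inequality $F_{\psi_n}(a,z,p_n)\ge0$, lower $\psi_n(a,y)$ to $v(a,y)$ for all $y\ne z$ and let $n\to\infty$. This proves the claim. In particular, $v\in\cV$.

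\emph{Step 3. If $p>0$ and $a$ maximizes $x\mapsto v(x,z)-px$ on $\R_+$, then $F_v(a,z,p)\le0$.} Since $\overline v$ is sublinear, the maximizers form a non-empty compact interval $I(p)$.

Suppose first that $I(p)=\{a\}$ and $F_v(a,z,p)>0$. Define $\psi$ by cutting $v(\cdot,z)$ with a line,
$$
\psi(\cdot,z):=\min\{v(\cdot,z),\ell\},\qquad \ell(x):=v(a,z)+p(x-a)-\varepsilon,
$$
and leaving the other components unchanged. The inequalities defining $\cV$ persist in the states $y\ne z$. In state $z$, the value and right derivative of $\psi$ at a point $x$ are either both those of $v$ or both those of $\ell$. In the first case the inequality is unchanged. The second case occurs only on the compact set $\{\ell\le v(\cdot,z)\}$, which shrinks to $\{a\}$ as $\varepsilon\downarrow0$. Since $|\psi-v|\le\varepsilon$, we have $F_\psi(x,z,p)>0$ on this set for small $\varepsilon>0$. Thus $\psi\in\cV$ and $\psi(a,z)<v(a,z)$, a contradiction.

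Now let $p>0$ be arbitrary. The intervals $I(p')$ move left as $p'$ increases and have disjoint interiors, so all but countably many are singletons. Their limit points as $p'\to p$ lie in $I(p)$. The singletons therefore converge to the left endpoint of $I(p)$ as $p'\downarrow p$, and to the right endpoint as $p'\uparrow p$. Hence $F_v(\cdot,z,p)\le0$ at both endpoints. On $I(p)$, the function $v(\cdot,z)$ is affine and the other components are concave. So $F_v(\cdot,z,p)$ is convex there, and the claim follows.

\emph{Step 4. Regularity.} If $v(\cdot,z)$ had a kink at $a>0$, Step 2 and strict concavity would give $F_v(a,z,p)>0$ for $p$ strictly between the one-sided derivatives. This contradicts Step 3, so $v(\cdot,z)$ is $C^1$ on $(0,\infty)$. Step 2 and the inequality
$$
H(p)+(ra+z)p\ge u(z/2)+(ra+z/2)p
$$
bound $v_a$ near $a=0$. Hence $v(\cdot,z)$ is $C^1$ on $\R_+$, and $F_v(a,z,v_a)\ge0$ extends to $a=0$. Step 3 gives equality where $v_a>0$. Finally, if $v_a(0,z)<u'(z)$, then $0\in I(u'(z))$ and $F_v(0,z,u'(z))>F_v(0,z,v_a(0,z))\ge0$. This again contradicts Step 3.
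\end{proof}

\subsection{Proof of Theorem \ref{thm:hh}}\label{ssec:verification}

\emph{Verification.} Since $r<0$, every admissible control satisfies $a_t\le\max\{a_0,z_d/|r|\}$ and $\int_0^Tc_t\,\dd t\le a_0+z_dT$. As $u(c)\le H(1)+c$, its payoff $J$ is well defined in $[-\infty,\infty)$. Apply Dynkin's formula to $e^{-\rho t}v(a_t,z_t)$ on $[0,T]$ and let $T\to\infty$. With $p_t:=v_a(a_t,z_t)$, we get
\begin{equation}\label{eq:verification}
J=v(a_0,z_0)-\E\int_0^\infty e^{-\rho t}\Big(F_v(a_t,z_t,p_t)+\big[H(p_t)-u(c_t)+p_tc_t\big]\Big)\dd t.
\end{equation}
Both terms in the integrand are non-negative, so $J\le v(a_0,z_0)$.

\emph{Uniform bounds.} Let $r\in[r_0,0)$. The control $c_t=z_t+a_t$ is admissible, and it gives
$$
v(a,z)\ge\underline v(a):=\int_0^\infty e^{-\rho t}u\big(z_1+ae^{(r_0-1)t}\big)\,\dd t.
$$
As $a\to\infty$, $\underline v(a)$ increases to $\sup u/\rho$, which exceeds every value of $\overline v$. So for each $a>0$ there is $a'>a$ with $\underline v(a')>\overline v(a)$. By concavity and \eqref{eq:bounds},
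$$
0<\frac{\underline v(a')-\overline v(a)}{a'-a}\le v_a(a,z)\le\frac{\overline v(a)-u(z_1)/\rho}{a}.
$$
Thus $v_a>0$ everywhere, and Lemma \ref{lem:perron} yields \eqref{eq:HJB}. Choose $M$ so that the right-hand side is less than $u'(z_d)$ at $a=M$, and let $\kappa$ be the left-hand fraction at $a=M$. Since $v_a$ decreases in $a$, this proves (ii).

\emph{Optimal control.} The function $c=v_a^{-1/\gamma}$ is continuous and increasing in $a$, and $c(0,z)\le z$. Hence $s(0,z)\ge0$ and
\begin{equation}\label{eq:one-sided}
s(a,z)-s(a',z)\le r(a-a'),\qquad a\ge a'.
\end{equation}
Extend $s$ to $a<0$ by $s(0,z)$. Peano's theorem, applied between income jumps, gives a solution of $\dot a_t=s(a_t,z_t)$, which stays in $[0,\max\{a_0,M\}]$. By \eqref{eq:one-sided}, two solutions with the same income path satisfy
\begin{equation}\label{eq:contraction}
|a_t-a_t'|\le e^{rt}|a_0-a_0'|.
\end{equation}
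In particular, the solution is unique, and hence adapted. The integrand in \eqref{eq:verification} vanishes exactly when $c_t=c(a_t,z_t)$. This proves (i).

\emph{Continuity.} Let $\tilde v$ and $\tilde\sL$ correspond to parameters $(\tilde r,\tilde\lambda)$, and fix $L\ge M$. Apply Dynkin's formula to $v$ along the optimal process for $(\tilde r,\tilde\lambda)$, started from $a_0\le L$. By \eqref{eq:HJB},
$$
v(a_0,z_0)\ge\tilde v(a_0,z_0)+\E\int_0^\infty e^{-\rho t}\big[(\sL-\tilde\sL)v(a_t,z_t)+(r-\tilde r)\,a_tv_a(a_t,z_t)\big]\dd t.
$$
Wealth stays in $[0,L]$. There, \eqref{eq:bounds} bounds both $|v|$ and $av_a\le v(a,z)-v(0,z)$ independently of the parameters. Exchanging the roles of $v$ and $\tilde v$, we obtain $|v-\tilde v|\le C_L(|r-\tilde r|+|\lambda-\tilde\lambda|)$ on $[0,L]\times\cZ$. By concavity, convergence of $v$ implies locally uniform convergence of $v_a$, and hence of $s$, on $(0,\infty)\times\cZ$. This proves (iii). \qed

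\subsection{Saving at the borrowing limit}

Put $q(z):=v_a(0,z)-u'(z)\ge0$, so that $S=\{q>0\}$.

\begin{Lem}\label{lem:boundary}
The following hold.
\begin{enumerate}[(i)]
\item We have $c\ge z_1$ on $\sX$. In particular, $z_1\notin S$.
\item If $r>b(z)$, then $z\in S$.
\item If $r\le b(z)$ and $z\in S$, then $q(y)>q(z)$ for some $y$ with $\lambda(z,y)>0$.
\end{enumerate}
Consequently, $S$ is empty if and only if $r\le\lr$.
\end{Lem}

\begin{proof}
Let $p(z):=v_a(0,z)$ and write \eqref{eq:HJB} as
$$
H(v_a)+zv_a=\rho v-\sL v-rav_a.
$$
Since $v_a$ is continuous, the right-hand side has a right derivative at $a=0$, namely
$$
R(z):=(\rho-r)p(z)-\sL p(z)=(b(z)-r)u'(z)+(\rho-r)q(z)-\sL q(z).
$$
If $z\notin S$, the left-hand side takes its least possible value $u(z)$ at $a=0$, so $R(z)\ge0$. If $z\in S$, then $v_a(\cdot,z)$ is decreasing and exceeds $u'(z)$ near $a=0$. The left-hand side is then decreasing near $a=0$, so $R(z)\le0$.

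At a maximizer $z$ of $p$ we have $R(z)>0$. Hence $z\notin S$ and $v_a\le p(z)=u'(z)\le u'(z_1)$ on $\sX$, which is (i). If $z\notin S$, then $q(z)=0\le\sL q(z)$, and $R(z)\ge0$ gives $r\le b(z)$. This is (ii). In the situation of (iii), $R(z)\le0$ gives $\sL q(z)>0$, as required. For the last assertion, use (ii) if $r>\lr$, and apply (iii) to a maximizer of $q$ if $r\le\lr$.
\end{proof}

\section{Invariant distribution}\label{sec:G}

In this section $r<0$, $\theta=1$, and the income chain is irreducible.

\subsection{Proof of Theorem \ref{thm:G}\,(i)}

\emph{Existence and uniqueness.} The optimal process does not leave the compact set $[0,M]\times\cZ$, and by \eqref{eq:contraction} its transition operators preserve continuity. So it has an invariant law $G^r$ on this set. Every invariant law on $\sX$ has income marginal $\pi$. Two of them can therefore be realized by stationary processes with a common income path, and \eqref{eq:contraction} shows that they coincide.

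\emph{Continuity.} Realize $G^r$ and $G^{\tilde r}$ in the same way by $(a_t,z_t)$ and $(\tilde a_t,z_t)$, with drifts $s$ and $\tilde s$. Fix $h\in(0,M)$, and let $\omega$ be the maximum of $|s-\tilde s|$ on $[h,M]\times\cZ$. Whenever $|a_t-\tilde a_t|\ge h$, the larger of the two wealth levels lies in $[h,M]$. Comparing the drifts at that level and using \eqref{eq:one-sided}, we get
$$
\frac{\dd}{\dd t}|a_t-\tilde a_t|\le\omega+h\max\{r,\tilde r\}.
$$
By Theorem \ref{thm:hh}\,(iii), the right-hand side is negative for $\tilde r$ near $r$. Then $|a_t-\tilde a_t|\le h$ after a deterministic time, and so $|A(r)-A(\tilde r)|\le h$. \qed

\subsection{Proof of Theorem \ref{thm:G}\,(ii)}

Let $(a,z)$ have law $G^r$, and write $c=c(a,z)$. For every $\varphi$ that is $C^1$ in wealth, stationarity and Dynkin's formula give $\E[(ra+z-c)\varphi_a+\sL\varphi]=0$. We take for $\varphi$ the four functions $a$, $au'(z)$, $v(a,z)$, and $v(0,z)$. Using \eqref{eq:b}, \eqref{eq:HJB}, and \eqref{eq:g}, we obtain
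\begin{align}
\E[c-z]&=rA(r), & \E[u'(z)(c-z)]&=\E[au'(z)(r+\rho-b(z))],\label{eq:moments}\\
\E[u(c)]&=\rho\,\E[v(a,z)], & \E[u(z)+g(z)]&=\rho\,\E[v(0,z)].\label{eq:welfare}
\end{align}
Consider the welfare gain over autarky, $W:=\E[u(c)-u(z)]$. By \eqref{eq:welfare} and Theorem \ref{thm:hh}\,(ii),
\begin{equation}\label{eq:W}
W=\E[g(z)]+\rho\,\E[v(a,z)-v(0,z)]\ \ge\ \E[g(z)]+\rho\kappa A(r).
\end{equation}
Both terms on the right are non-negative. On the other hand, $W\le\E[u'(z)(c-z)]$ by concavity, and we estimate this in two ways.

First, the second identity in \eqref{eq:moments} gives $W\le(\rho-\lr)\,u'(z_1)A(r)$. Together with \eqref{eq:W}, this is the lower bound in \eqref{eq:two-sided}.

Second, $\E[c-z]\le0$ by the first identity in \eqref{eq:moments}, and $c\ge c(0,z)=z$ when $z\notin S$. Hence
$$
W\le u'(z_1)\,\E[(c-z)^+]\le u'(z_1)\,\E[(z-c)^+]\le u'(z_1)\,z_d\,\pi(S).
$$
Together with \eqref{eq:W}, this is the upper bound, with $C=u'(z_1)z_d/(\rho\kappa)$. \qed

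\section{General equilibrium}\label{sec:eq}

\subsection{Walras' law}

The function $u(\theta\,\cdot)$ is a positive affine transform of $u$. Multiplying all incomes and initial wealth by $\theta>0$ therefore multiplies optimal consumption and wealth by $\theta$. The optimal feedback control becomes $\theta c(a/\theta,z)$, and stationary mean wealth becomes $\theta A(r)$.

\begin{Lem}\label{lem:walras}
Let Assumption \ref{asm} hold and let $\tau<0$. The equilibrium interest rates are exactly the negative solutions of
\begin{equation}\label{eq:equilibrium}
(1-\tau)A(r)=\frac{\tau}{r}+\chi(r).
\end{equation}
Here $\chi=0$ in the Huggett model. In the Aiyagari model, $r>-\delta$ and $\chi(r)=\alpha/[(1-\alpha)(r+\delta)]$.
\end{Lem}

\begin{proof}
Put $K=0$ in the Huggett model. In both models $r$ determines $K$ and $w$, and $K/w=\chi(r)$. In an equilibrium, $rB=w\tau<0$ and $B\ge0$ force $r<0$. By the uniqueness statements in Theorems \ref{thm:hh} and \ref{thm:G}, mean wealth is $w(1-\tau)A(r)$. So asset market clearing is \eqref{eq:equilibrium}.

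Conversely, given a negative solution $r$, take $B=w\tau/r>0$ together with the scaled feedback control and its invariant law. Only the goods market remains to be checked. By \eqref{eq:moments} and scaling, mean consumption is $w(1-\tau)+r(K+B)=w+rK$. This equals $1$ in the Huggett model and $K^\alpha-\delta K$ in the Aiyagari model.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,(i) and (iii)}

\emph{Part (i).} By \eqref{eq:two-sided} and Lemma \ref{lem:boundary}, a rate $r<0$ has $A(r)>0$ if and only if $r>\lr$. The right-hand side of \eqref{eq:equilibrium} is positive, so an equilibrium requires $\lr<0$.

Suppose that $\lr<0$. Fix $r_1\in(\lr,0)$, with $r_1>-\delta$ in the Aiyagari model. For small $|\tau|$ and $\alpha$, the left-hand side of \eqref{eq:equilibrium} exceeds the right-hand side at $r_1$. The opposite inequality holds as $r\uparrow0$, because $A\le M$. It also holds at $r=\lr$ in the Huggett model, and as $r\downarrow-\delta$ in the Aiyagari model. By continuity, there is a solution on each side of $r_1$.

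\emph{Part (iii).} Since $z_1<1$, the hypothesis implies $\tau<0$. By \eqref{eq:moments} and Lemma \ref{lem:boundary}\,(i), $rA(r)\ge z_1-1$. A negative solution of \eqref{eq:equilibrium} thus satisfies $\tau\ge(1-\tau)\,rA(r)\ge(1-\tau)(z_1-1)$, that is, $\tau\ge1-1/z_1$. \qed

\subsection{Proof of Theorem \ref{thm:main}\,(ii)}

We use the incomes $\cZ=\{1,2,\dots,d\}$ and normalize their mean at the end. Let $C$ be the constant in \eqref{eq:two-sided} for $r_0=-1$. It does not depend on the transition rates.

\emph{Step 1. A star-shaped chain.} Given thresholds $-1=b_2<\dots<b_d<0$, weights $m_2,\dots,m_d>0$, and $\varepsilon\ge0$, set
$$
\lambda(k,1):=\frac{\rho-b_k}{k^\gamma-1},\qquad \lambda(1,k):=\varepsilon m_k\,\lambda(k,1),\qquad 2\le k\le d,
$$
and let all other rates vanish. For $\varepsilon>0$, the chain is irreducible and $\pi(k)=\varepsilon m_k\pi(1)$. By \eqref{eq:b}, $b(k)=b_k$ and $b(1)\ge\rho$, so $\lr=-1$. A state $k\ge2$ can jump only to state $1$, which is never a saving state. Lemma \ref{lem:boundary} therefore gives, for all $\varepsilon\ge0$ and $r<0$,
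\begin{equation}\label{eq:S}
S=\{k\ge2:b_k<r\}.
\end{equation}
Let $g_k^\varepsilon$ be the gain $g(k)$ at the interest rate $b_k/2$. By \eqref{eq:S}, $g_k^0>0$. By \eqref{eq:g} and Theorem \ref{thm:hh}\,(iii), $g_k^\varepsilon\to g_k^0$ as $\varepsilon\downarrow0$. When $\varepsilon=0$, a household starting in $\{1,k\}$ never leaves this set. Hence $g_k^0$ depends on $b_k$, but not on the weights or the other thresholds.

\emph{Step 2. Choice of parameters.} Start from $b_2=-1$. For $k=2,\dots,d$ in turn, set
$$
m_k:=\frac{4(\rho+1)}{|b_k|\,g_k^0},\qquad\text{and choose } b_{k+1}\in(b_k/2,0)\text{ with }\ C\,|b_{k+1}|\,(m_2+\dots+m_k)<1.
$$
The last number $b_{d+1}$ serves only as a test point. For $\varepsilon>0$, consider the rescaled revenue
$$
f(r):=\frac{|r|A(r)}{\varepsilon\pi(1)}.
$$
By \eqref{eq:S} and the two bounds in \eqref{eq:two-sided},
$$
f(b_k)\le C\,|b_k|\sum_{2\le j<k}m_j<1\quad(2\le k\le d+1),\qquad
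f(b_k/2)\ge\frac{|b_k|\,m_k\,g_k^\varepsilon}{2(\rho+1)}=\frac{2g_k^\varepsilon}{g_k^0}\quad(2\le k\le d).
$$
For all small $\varepsilon\in(0,1)$, the continuous function $f-1$ therefore alternates in sign along the $2d-1$ points
$$
b_2<b_2/2<b_3<b_3/2<\dots<b_d<b_d/2<b_{d+1}.
$$
So $f(r)=1$ has at least $2d-2$ solutions in $(-1,0)$.

\emph{Step 3. Normalization.} Divide all incomes by their mean $Z\ge1$. The new chain satisfies Assumption \ref{asm}, and its aggregate savings are $A(r)/Z$. Set
$$
\eta:=\varepsilon\pi(1)/Z\in(0,\varepsilon),\qquad \tau:=-\frac{\eta}{1-\eta}<0.
$$
For the new chain, the Huggett condition \eqref{eq:equilibrium} reads $|r|A(r)/Z=\eta$, which is $f(r)=1$. By Lemma \ref{lem:walras}, there are at least $2d-2$ equilibria. Their real debts $B=\tau/r$ are distinct, and $\tau\to0$ as $\varepsilon\downarrow0$. \qed

\begin{thebibliography}{99}

\bibitem{AHLLM} Y.~Achdou, J.~Han, J.-M.~Lasry, P.-L.~Lions, and B.~Moll. Income and wealth distribution in macroeconomics: A continuous-time approach. \emph{Review of Economic Studies}, 89(1):45--86, 2022.

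\bibitem{AT} Y.~Achdou and Q.~Tang. Continuous-time heterogeneous agent models with recursive utility and preference for early resolution. arXiv:2612.03199, 2026.

\bibitem{A} \"O.~T.~A\c{c}\i kg\"oz. On the existence and uniqueness of stationary equilibrium in Bewley economies with production. \emph{Journal of Economic Theory}, 173:18--55, 2018.

\bibitem{ALL} O.~Alvarez, J.-M.~Lasry, and P.-L.~Lions. Convex viscosity solutions and state constraints. \emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 76(3):265--288, 1997.

\bibitem{BLMZ} M.~Bena\"im, S.~Le~Borgne, F.~Malrieu, and P.-A.~Zitt. Quantitative ergodicity for some switched dynamical systems. \emph{Electronic Communications in Probability}, 17, no.~56, 2012.

\bibitem{CL} I.~Capuzzo-Dolcetta and P.-L.~Lions. Hamilton--Jacobi equations with state constraints. \emph{Transactions of the American Mathematical Society}, 318(2):643--683, 1990.

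\bibitem{H} F.~H\"ofer. Stationary heterogeneous-agent models in continuous time. arXiv:2510.26065, 2025.

\bibitem{I} H.~Ishii. Perron's method for Hamilton--Jacobi equations. \emph{Duke Mathematical Journal}, 55(2):369--384, 1987.

\bibitem{KNV} G.~Kaplan, G.~Nikolakoudis, and G.~L.~Violante. Price level and inflation dynamics in heterogeneous agent economies. NBER Working Paper 31433, 2023.

\bibitem{R} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{S} H.~M.~Soner. Optimal control with state-space constraint I. \emph{SIAM Journal on Control and Optimization}, 24(3):552--561, 1986.

\bibitem{T} A.~A.~Toda. Huggett economies with multiple stationary equilibria. \emph{Journal of Economic Dynamics and Control}, 84:77--90, 2017.

\bibitem{W} K.~J.~Walsh. Proof of steady-state multiplicity in Aiyagari. arXiv:2609.03730, 2026.

\end{thebibliography}

\end{document}
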